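# Photon Production and Photon-Hadron Correlations at Next-to-Leading Order from Imaginary Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the photon spectrum and the photon-triggered fragmentation function in nuclear collisions at next-to-leading order (NLO) in the plasma coupling $g$, at leading power for steeply falling jet spectra. The spectral slope acts as an imaginary time. The quenching exponent and the jet-medium photon rate become cutoff-free Matsubara sums, fixed by one real radial equation. The sums remain defined at realistic couplings, where the NLO thermal masses squared are negative.

## 1. Introduction

Jets and photons give complementary views of the quark-gluon plasma: a jet is modified by the medium, while a photon leaves it undisturbed. Gale [1], reporting on Ref. [2], computed the two together using the AMY rates [3] and jet-medium photon emission [4]. Direct photons were found to tag about half of the away-side hadrons at small $z_T$, with the other sources gaining importance as $z_T$ grows.

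That calculation is of leading order (LO) in $g$, as are, to our knowledge, all later complete ones. Recent work on jet-medium photons uses LO conversion rates [5]. Higher-order collision kernels have entered simulations through collinear splitting, with masses and elastic loss kept at LO [6]. The full $O(g)$ rates are known [7,8], but have not been carried through to these observables. They involve four kinematic regions joined by cutoffs, and a mass shift that exceeds the LO mass squared at realistic couplings.

Here we solve the NLO evolution analytically for steep spectra. We build on the Laplace treatment of quenching [9] and on Caron-Huot's observation that light-cone correlators can be evaluated in Euclidean terms [10]. The new results are the sums (11) and (17), their summand (15), its regularity at negative mass squared, and the NLO correlation (20).

## 2. The evolving jet spectrum

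Let $k$ be the trigger momentum, and let the parton spectrum fall locally as $E^{-n}$. We take $n\to\infty$ at fixed slope $s=n/k$, with $0<s<\beta=1/T$. The spectrum is then $e^{-sE}$ and the relevant energy transfers obey $\mu\ll k$. Changes of parton species are suppressed by $T/k$. The evolution equation of Ref. [1], with soft exchanges written as drag and diffusion, becomes

$$\partial_tP_j(E)=\int d\mu\,\frac{d\Gamma_j}{d\mu}\,[P_j(E+\mu)-P_j(E)]+\hat e\,\partial_EP_j+\tfrac12\hat q_L\,\partial_E^2P_j .\tag{1}$$

Exponentials are eigenfunctions of (1), so the spectrum is multiplied by

$$R_j(s,t)=e^{-\int_0^t dt'\,\gamma_j(s,t')},\qquad \gamma_j=\int d\mu\,\frac{d\Gamma_j}{d\mu}(1-e^{-s\mu})+\hat e s-\tfrac12\hat q_Ls^2 .\tag{2}$$

Our input is the complete LO+NLO set of rates of Refs. [7,8], for $k\gg|\mu|$. Energy loss puts a gluon into the medium (label $a=A$), and photon emission by flavor $f$ puts a quark into it ($a=F$):

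$$\frac{d\Gamma_j}{d\mu}=4\alpha_sC_j\,[1+n_B(\mu)]\,\frac{\rho_A(\mu)}{\mu^2},\qquad \hat q_L=2T\hat e=g^2C_jT\,S_A,\tag{3}$$

$$\frac{d\Gamma_{f\to\gamma}}{d\mu}=\frac{\alpha e_f^2}{k}\left\{2[1-n_F(\mu)]\,\frac{\rho_F(\mu)}{\mu}+\pi S_F\,\delta(\mu)\right\}.\tag{4}$$

The masses are $m_a^2=\bar m_a^2+\delta m_a^2$, where

$$\bar m_F^2=g^2C_FT^2/4,\qquad \bar m_A^2=m_D^2/2,\qquad \delta m_a^2=-g^2C_aTm_D/2\pi .$$

For now $m_a^2>0$. With a transverse cutoff $gT\ll\Lambda\ll\sqrt g\,T$, the soft region gives

$$S_a=\frac{m_a^2}{4\pi}\ln\frac{\Lambda^2}{m_a^2}.$$

As in Refs. [7,8], power corrections in $\Lambda$ are dropped. Each $\rho_a$ is odd in $\mu$ and is a sum of three terms, which we give for $\mu>0$. We write $\int_q=\int d^2q/(2\pi)^2$.

The collinear term, with the Landau-Pomeranchuk-Migdal (LPM) resummation, is

$$\rho_a^{\rm coll}=-{\rm Im}\,K_a(-i\mu),\qquad K_a(\omega)=\int_q\mathbf q\cdot\left[\frac1{q^2+m_a^2}-\frac1{q^2+m_a^2+2\omega v_a}\right]\mathbf q .\tag{5}$$

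Here $v_a$ acts in impact-parameter space as multiplication by $v_a(b)=\int_q\mathcal C_a(q)(1-e^{i\mathbf q\cdot\mathbf b})$. The collision kernel $\mathcal C_a$ is the NLO one, matched to hard scattering [10]. We use only that $0\le v_a(b)\le{\rm const}\times b$.

The hard term describes a kick $\mathbf q$ on a thermal parton $\mathbf l$. With $l^\pm=l\pm l_z$, the energy transfer is $\epsilon=(q^2+2\mathbf q\cdot\mathbf l_\perp)/2l^-$, and

$$\rho_a^{\rm hard}=\frac\pi2\bar m_a^2\Big\langle\int_{q>\Lambda}w_a\,|\epsilon|\,\delta(\mu-|\epsilon|)\Big\rangle_a,\qquad w_F=\frac1{q^2},\quad w_A=\frac{2l^-\epsilon}{q^4}.\tag{6}$$

The average is isotropic, with normalized weight $l\,N_a(l)\,dl$, where $N_F=n_B+n_F$ and $N_A=N_cn_B+N_fn_F$.

Equation (6) is the eikonal limit of the tree-level $2\leftrightarrow2$ rates. Only $t$-channel terms survive, $|\mathcal M|^2\propto\hat s/q^2$ for $F$ and $\hat s^2/q^4$ for $A$, with $\hat s=2kl^-$. The final-state phase space is $\int_q1/(8k^2l^-)$. The occupation numbers combine into $[1-n_F(\mu)][N_F(l)+N_F(l+\mu)]$ and $[1+n_B(\mu)][N_A(l)-N_A(l+\mu)]$. The second terms in these brackets are the contributions with $\epsilon<0$.

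The semi-collinear term first appears at NLO:

$$\rho_a^{\rm sc}=\mu\int_{q>\Lambda}\frac{\delta\hat q_a(q^2/2\mu)}{q^4},\qquad \delta\hat q_a(\xi)=-\frac{g^2C_aT}{4\pi}\left[\xi^2\ln\Big(1+\frac{m_D^2}{\xi^2}\Big)+m_D^2\ln\Big(1+\frac{\xi^2}{m_D^2}\Big)\right].\tag{7}$$

Here $\delta\hat q$ is the coefficient $\hat q(\delta E)$ of Refs. [7,8], after its collinear and unscreened limits are subtracted.

All four regions will enter through a single function,

$$G_a(\omega)=S_a+\frac2\pi\int_0^\infty\frac{d\mu}{\mu}\,\rho_a(\mu)\,\frac{\omega^2}{\omega^2+\mu^2}.\tag{8}$$

To see this for the energy loss, combine $\mu$ and $-\mu$ in (2). The statistical weight becomes

$$\frac{\cosh\frac{\beta\mu}2-\cosh(\frac\beta2-s)\mu}{\sinh\frac{\beta\mu}2}=4T\sum_{\omega=2\pi T,4\pi T,\dots}\frac{\mu\,(1-\cos s\omega)}{\omega^2+\mu^2},\tag{9}$$

which is its Fourier series in $s$. The limit $\mu\to0$ gives

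$$\sum_\omega\frac{1-\cos s\omega}{\omega^2}=\frac{s(\beta-s)}4 .\tag{10}$$

The drag and diffusion terms in (2) equal $\hat q_L\,s(\beta-s)/2$, so they have the same form. The terms of (9) are non-negative, and we check below that $\int_0^\infty d\mu\,|\rho_a|/[\mu(\mu+T)]<\infty$. Sum and integral may therefore be exchanged, and

$$\boxed{\;\gamma_j(s)=2g^2C_jT\sum_{\omega=2\pi T,4\pi T,\dots}\frac{1-\cos s\omega}{\omega^2}\,G_A(\omega)\;}\tag{11}$$

The zero Matsubara mode is absent. It remains to evaluate (8), one region at a time.

*Collinear region.* Put $H_0=q^2+m^2$ and $\boldsymbol\phi=H_0^{-1}\mathbf q$. Then

$$K=2\omega\,\langle v^{1/2}\boldsymbol\phi,\,(1+2\omega B)^{-1}v^{1/2}\boldsymbol\phi\rangle,\qquad B=v^{1/2}H_0^{-1}v^{1/2}\ge0 .$$

The spectral theorem gives a finite positive measure $d\tau$ with

$$K(\omega)=\int\frac{2\omega\,d\tau(\lambda)}{1+2\omega\lambda},\qquad \rho^{\rm coll}(\mu)=\int\frac{2\mu\,d\tau(\lambda)}{1+4\mu^2\lambda^2}\le2K(\mu).$$

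Doing the $\mu$ integral in (8) at fixed $\lambda$ returns exactly $K(\omega)$.

For convergence, note that $K=O(\omega)$ at small $\omega$, and that

$$K=\min_{\mathbf f}\,[\langle\boldsymbol\phi-\mathbf f,H_0(\boldsymbol\phi-\mathbf f)\rangle+2\omega\langle\mathbf f,v\mathbf f\rangle].$$

The trial function $\mathbf q/(q^2+\kappa^2)$, with $\kappa>m$, gives $K\le\kappa^2/4\pi+{\rm const}\times\omega/\kappa$. Hence $K=O(\omega^{2/3})$ at large $\omega$, which suffices.

In impact-parameter space, $(H_0+2\omega v)^{-1}\mathbf q$ equals $i\hat{\mathbf b}\,u(b)/2\pi$, where $u$ is the decaying solution of

$$u''+\frac{u'}b-\frac u{b^2}=[m_a^2+2\omega v_a(b)]\,u,\qquad u=\frac1b+b\Big[\frac{m_a^2}2\ln\omega b+c_a(\omega)\Big]+o(b).\tag{12}$$

The same operator governs non-static screening masses [11]. For $v=0$ the solution is $u_0=mK_1(mb)$, with $K_1$ the Bessel function, so that $c^{(0)}=\frac12m^2[\ln(m/2\omega)+\gamma_E-\frac12]$. The integral in (5) is $\nabla\cdot[\hat{\mathbf b}(u_0-u)]/2\pi$ at $b=0$. Thus $K=(c^{(0)}-c)/\pi$, and

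$$S_a+K_a=-\frac{c_a}\pi+\frac{m_a^2}{4\pi}\Big[\ln\frac{\Lambda^2}{4\omega^2}+2\gamma_E-1\Big].\tag{13}$$

The logarithm of the mass has cancelled between the soft and collinear regions.

*Hard region.* Inserting (6) into (8) gives $\bar m_a^2\langle\int_{q>\Lambda}w_a\,\omega^2/(\omega^2+\epsilon^2)\rangle_a$. The convergence condition holds because $\epsilon\propto q^2$ at large $q$.

Set $x=q^2$, $\zeta=2i\omega l^-$ and $X=\zeta-q^2-2\mathbf q\cdot\mathbf l_\perp$. The integrand is ${\rm Re}\,\zeta/(xX)$ for $F$ and ${\rm Re}\,\zeta^2/(x^2X)$ for $A$. The azimuthal average of $1/X$ is $-\Delta^{-1/2}$, where $\Delta=(x-\zeta)^2-4xl_\perp^2$ and $\Delta^{1/2}\sim x$ at large $x$. For small $\Lambda$,

$$-\int_{\Lambda^2}^\infty\frac{dx}{x\sqrt\Delta}=\frac L\zeta,\qquad -\int_{\Lambda^2}^\infty\frac{dx}{x^2\sqrt\Delta}=\frac{(\zeta+2l_\perp^2)L}{\zeta^3}+\frac1{\zeta\Lambda^2}-\frac{2l_\perp^2}{\zeta^3},$$

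with $L=\ln\{-\zeta^2/[\Lambda^2(\zeta+l_\perp^2)]\}$. Since $\zeta$ is imaginary and $l_\perp^2=l^+l^-$, the required real parts are

$${\rm Re}\,L\quad(F),\qquad {\rm Re}\,L-\frac{l^+}\omega\arctan\frac{2\omega}{l^+}\quad(A).$$

Now $l^+=2l-l^-$ is uniform on $(0,2l)$. Averaging over it gives $(\bar m_a^2/4\pi)[\ln(4\omega^2/\Lambda^2)+H_a]$, where

$$\begin{aligned}H_F(\omega)&=-\Big\langle\tfrac12\ln\Big(1+\frac{\omega^2}{l^2}\Big)+\frac\omega l\arctan\frac l\omega\Big\rangle_F,\\ H_A(\omega)&=-\Big\langle\tfrac12\ln\Big(1+\frac{\omega^2}{l^2}\Big)+1+\frac l\omega\arctan\frac\omega l\Big\rangle_A .\end{aligned}\tag{14}$$

*Semi-collinear region.* Equation (7) can be written $\rho^{\rm sc}=(8\pi)^{-1}\int_{\Lambda^2/2\mu}^\infty d\xi\,\delta\hat q/\xi^2$. This is bounded, and it vanishes as $\mu\ln\mu$ at small $\mu$. Its contribution to (8) is

$$\frac1{8\pi^2}\int_0^\infty\frac{d\xi}{\xi^2}\,\delta\hat q(\xi)\,\ln\Big(1+\frac{4\omega^2\xi^2}{\Lambda^4}\Big)\;\to\;\frac{\delta m^2}{4\pi}\ln\frac{2\omega m_D}{\Lambda^2}.$$

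The last step uses two properties of the measure $d\xi\,\delta\hat q/\xi^2$. Its total weight is $\pi\,\delta m^2$, and it is invariant under $\xi\to m_D^2/\xi$, so the mean of $\ln\xi$ is $\ln m_D$.

Adding the regions, $\Lambda$ cancels:

$$\boxed{\;G_a(\omega)=-\frac{c_a(\omega)}\pi+\frac1{4\pi}\Big[(2\gamma_E-1)\,m_a^2+\bar m_a^2H_a(\omega)+\delta m_a^2\ln\frac{m_D}{2\omega}\Big]\;}\tag{15}$$

Equations (11) and (15) contain elastic and radiative loss, thermal energy gain, drag and diffusion, all through NLO.

This form also removes an obstruction. For three colors and three flavors, both $m_a^2$ are negative when $\alpha_s>\pi/24\simeq0.13$. The soft and collinear terms are separately singular at $m_a^2=0$, but (15) is not. The decaying solution of (12) depends analytically on $m_a^2$, and it can be normalized to $1/b$ unless $-m_a^2$ is an eigenvalue of $-\nabla^2+2\omega v_a$ with angular momentum one. Hence $G_a$ is analytic for $m_a^2>-\mathcal E_a(\omega)$, where the bottom of that spectrum obeys

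$$\mathcal E_a(\omega)\ge\inf_b\,[\,b^{-2}+2\omega v_a(b)\,].$$

Since $\mathcal E_a$ increases with $\omega$, only the lowest Matsubara frequency needs to be checked.

The sums also still converge. Choose $\omega_0$ just below the lowest frequency, and repeat the collinear argument with the positive operator $H_0=q^2+m^2+2\omega_0v$. It shows that $[K(\omega)-K(\omega_0)]/(\omega-\omega_0)$ decreases to zero as $O(\omega^{-1/3})$. Then (11) converges absolutely, and (17) below converges by Dirichlet's test.

As an example, $\alpha_s=0.3$ gives $m_F^2=-0.65\,T^2$ and $m_A^2=-1.45\,T^2$. The LO potential is increasing and exceeds $(g^2C_aT/2\pi)[\ln(m_Db/2)+\gamma_E]$. Splitting the infimum at $b=0.7/T$ gives $\mathcal E_F(\pi T)>1.9\,T^2$ and $\mathcal E_A(2\pi T)>2.0\,T^2$. Both masses therefore lie inside the domain of analyticity. The same holds for any $v\ge0$ that is no smaller than the LO potential at $b\ge0.7/T$.

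The regularity is explicit for $v=\hat qb^2/4$, the case treated by Migdal [12]. Let $\kappa^2=\sqrt{8\hat q\omega}$ and $x=\kappa^2b^2/4$. Then $u\propto b^{-1}e^{-x/2}U(m^2/\kappa^2,0,x)$, with $U$ Tricomi's function, and its small-$x$ expansion gives

$$4\pi G_a=\frac{\kappa^2}2+m_a^2\Big[\ln\frac{4\omega^2}{\kappa^2}-\psi\Big(1+\frac{m_a^2}{\kappa^2}\Big)\Big]+\bar m_a^2H_a+\delta m_a^2\ln\frac{m_D}{2\omega}.\tag{16}$$

As a check, for $sT\ll1$ the first term inserted in (11) gives $\gamma_j=2\alpha_sC_j\sqrt{\hat qs/\pi}$, the known thick-medium exponent.

## 3. Photon sources

Let $y_i(k|E)$ be the photon spectrum produced by a near-side particle $i$ of initial energy $E$. For steep spectra we need only its transform

$$Y_i(s)=\int dE\;e^{-s(E-k)}\,y_i(k|E).$$

### 3.1 Sources independent of temperature

A direct photon has $Y_\gamma=1$. Fragmentation photons are a vacuum input, which we divide into a part $F_i^{\rm early}(s)$ emitted before energy loss and a part $F_i^{\rm late}(s)$ emitted after it. Our formulas hold for any division. References [1,2] take the whole contribution to be late.

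At weak coupling the division follows from formation times, as in in-medium showers [13]. Emissions with relative transverse momentum above $gT$ form within a time $1/g^2T$. This is much shorter than the quenching time $1/\gamma\sim1/g^4T$, so they are early. Moving the dividing scale by a factor of order one changes $Y$ by $O(\alpha T/k)$. The jet-medium yield is $O(\alpha T/g^2k)$, so this ambiguity lies beyond NLO.

### 3.2 Sources that depend on temperature

As in Ref. [1], purely thermal photons are neglected at high $k$. The jet-medium rate for a quark spectrum of slope $s$ is $W_f(s)=\int d\mu\,e^{-s\mu}\,d\Gamma_{f\to\gamma}/d\mu$. Combining $\mu$ and $-\mu$ in (4) now produces the weight

$$\frac{\cosh(\frac\beta2-s)\mu}{\cosh\frac{\beta\mu}2}=4T\sum_{\omega=\pi T,3\pi T,\dots}\frac{\omega\sin s\omega}{\omega^2+\mu^2}.$$

The partial sums of $\sin s\omega$ are bounded by $1/\sin\pi sT$, and $\omega/(\omega^2+\mu^2)$ has a single maximum in $\omega$. Summation by parts then bounds the partial sums of the series by ${\rm const}/(\mu+T)$. Dominated convergence allows the exchange with the $\mu$ integral. The case $\mu=0$ takes care of the soft term $S_F$, and we find

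$$\boxed{\;W_f(s)=\frac{4\pi\alpha e_f^2\,T}{k}\sum_{\omega=\pi T,3\pi T,\dots}\frac{\sin s\omega}{\omega}\,G_F(\omega)\;}\tag{17}$$

This one sum contains conversion, Compton scattering, annihilation and LPM bremsstrahlung through NLO.

In a strict expansion in $g$, the soft and semi-collinear corrections add $(\delta m_F^2/4\pi)[\ln(2\omega m_D/\bar m_F^2)-1]$ to $G_F$. Kummer's Fourier series for the logarithm of Euler's $\Gamma$ function sums their contribution. With $y=sT/2$,

$$\delta W_f=\frac{\alpha e_f^2\,\delta m_F^2}{4k}\left[\ln\frac{Tm_D}{\bar m_F^2}-1-\gamma_E+\ln\frac{\Gamma(y)\,\Gamma(\frac12-y)}{\Gamma(1-y)\,\Gamma(\frac12+y)}\right].\tag{18}$$

The remaining $O(g)$ terms come from the collinear region, through $m_F^2$ and $v_F$ in (12).

The LO constant can be checked against Ref. [3]. For $\omega\gg T$, the soft and hard terms of $4\pi G_F/\bar m_F^2$ add to $\ln(4\omega\bar l/\bar m_F^2)-1$, where

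$$\ln(\bar l/T)=\langle\ln(l/T)\rangle_F=\tfrac13\ln2+1-\gamma_E+\zeta'(2)/\zeta(2)=0.0839 .$$

This is the total eikonal rate cut off at $\mu=\omega$. Set $\omega=k$, and add the finite parts $+\frac12$ and $-1$ of the Compton and pair cross sections, with their thermal weights $\frac13$ and $\frac23$. The result is $\ln(2kT/\bar m_F^2)-2\times0.3615$, the known large-$k$ constant.

A quark that radiates at time $t$ has been quenched up to that time. Therefore

$$Y_f(s)=F_f^{\rm early}(s)+\int_0^\infty dt\;W_f(s,t)\,R_f(s,t)+R_f(s,\infty)\,F_f^{\rm late}(s).\tag{19}$$

For a gluon the middle term is absent at leading power.

The temperature may vary along the path. Flow is included, as in Ref. [2], by boosting to the local rest frame. If $r$ is the ratio of the parton energy in that frame to its laboratory energy, then $\gamma(s)\to r\gamma(s/r)$ and $W(s)\to W(s/r)$. This prescription omits the effect of transverse kicks on the laboratory energy, which is of second order in the flow velocity transverse to the jet.

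### 3.3 Correlation of photons with hadrons

Let $\sigma_{ij}(E)$ be the spectrum of back-to-back pairs, with $i$ on the near side and $j$ on the away side. Let $D_j$ be the vacuum fragmentation function into hadrons of momentum $p=z_Tk$. Once the vertex, direction and medium history are fixed, the two sides evolve independently [2]. The pair yield is

$$\frac{dN}{dk\,dp}=\sum_{ij}\Big\langle\int dE\,\sigma_{ij}(E)\,y_i(k|E)\int dE'\,P_j(E'|E)\,\frac{D_j(p/E')}{E'}\Big\rangle,$$

where the brackets now average over those fixed quantities. Define two slopes at $E=k$:

$$\nu_{ij}=-\partial_E\ln\sigma_{ij}(E),\qquad \eta_j=\partial_E\ln[D_j(p/E)/E].$$

In the steep limit $\sigma_{ij}(E)=\sigma_{ij}(k)\,e^{-\nu_{ij}(E-k)}$, and

$$\frac{D_j(p/E')}{E'}=\frac{D_j(z_T)}k\,e^{\eta_j(E-k)}\,e^{-\eta_j(E-E')}.$$

By (1) and (2), the $E'$ integral of the last factor is $R_j(\eta_j,\infty)$. The $E$ integral is then $Y_i(\nu_{ij}-\eta_j)$. Omitting the away side gives the photon spectrum $\sum_{ij}\sigma_{ij}(k)\langle Y_i(\nu_{ij})\rangle$. The photon-triggered fragmentation function is $k$ times the pair yield per trigger:

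$$\boxed{\;D_{AA}(z_T,k)=\frac{\sum_{ij}\sigma_{ij}(k)\,D_j(z_T)\,\big\langle R_j^{\rm away}(\eta_j,\infty)\;Y_i(\nu_{ij}-\eta_j)\big\rangle}{\sum_{ij}\sigma_{ij}(k)\,\big\langle Y_i(\nu_{ij})\big\rangle}\;}\tag{20}$$

It holds for $0<\eta_j<\nu_{ij}<r/T$. Together with (11), (15), (17) and (19), it gives the observable of Ref. [1] through NLO, for any hydrodynamic background and for each photon source separately.

Equation (20) also accounts for the trend found numerically in Ref. [1]. For non-negative rates, the hyperbolic weights above show that $W_f(s)$ decreases and $\gamma_j(s)$ increases on $0<s<\beta/2$. The jet-medium term of (19) therefore decreases with $s$, provided $s<r/2T$ along the path. Detecting the hadron lowers the near-side slope from $\nu$ to $\nu-\eta$, and $\eta$ grows with $z_T$ for a roughly exponential $D_j$. For each path and away-side species, jet-medium tags thus increase relative to direct tags as $z_T$ grows.

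These results have definite limits. "NLO" refers to the interaction with the plasma, with the hard kinematics and local rates of Ref. [1]; relative corrections of order $g^2$, up to logarithms, are omitted. Keeping $m_a^2$ unexpanded makes the answer well defined at realistic coupling, but does not prove that higher orders are small there.

The largest omitted power is $n^{-1/2}$, which is not negligible at RHIC. It comes from extending the loss integral in (2) beyond $\mu\sim k$, and is purely collinear and independent of $s$. It can be removed by adding to $\gamma_j$ the difference between the total collinear rate at energy $k$ and its eikonal form. Alternatively, an existing finite-$n$ LO result can be multiplied by the NLO-to-LO ratio from (20), leaving errors of order $gn^{-1/2}$ and $g^2$.

We have not evaluated (20) on a hydrodynamic background or compared it with data. Doing so requires only the solutions of (12) and integrals along straight paths, and the lattice potential of Ref. [14] can be used in (12) directly.
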